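\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1.2in, right=1.2in, top=1.1in, bottom=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Large components with few colors:\\ the hypercube coloring is optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bollob\'as asked how large a connected subgraph with at most $s$ colors must appear in an $r$-coloring of the edges of $K_n$. Liu, Morris, and Prince showed that for $s=2$ a coloring built from the hypercube is optimal, and they conjectured that it remains so for larger $s$. For $s\geq 3$ the answer was known at best up to a constant factor.

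We prove that if $s\geq 3$ and $s\leq (1-o(1))\log_2\log_2 r$, then there is always such a subgraph on at least $\frac{2^sn}{r+1}$ vertices. Equality holds exactly when $r+1$ is a power of $2$ dividing $n$. By a result of Alon, Buci\'c, Christoph, and Krivelevich, the range of $s$ is asymptotically best possible. We also obtain the exact answer for all $r$ in an interval following each large power of $2$, and the asymptotic answer for $k$-connected subgraphs. The proof rests on a stability version of the Cauchy--Schwarz bound for double stars.
\end{abstract}

\section{Introduction, results}

All colorings are edge colorings, and logarithms have base $2$. Given a coloring of $K_n$ and a list $S$ of colors (repetitions are allowed), an \emph{$S$-component} is the vertex set of a component of the spanning subgraph formed by the edges with colors in $S$. We write $C_S(x)$ for the $S$-component containing $x$. If $S$ has length $s$, we speak of an \emph{$s$-colored component}. Let $f(n,r,s)$ be the largest integer such that every $r$-coloring of $K_n$ has an $s$-colored component of at least this order.

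A classical theorem of Gy\'arf\'as \cite{GY} says that $f(n,r,1)\geq \frac{n}{r-1}$, and affine planes give the extremal examples. Bollob\'as (see \cite{LMP2}) asked what happens for $s\geq 2$. Affine planes are then useless, and the following \emph{hypercube coloring} from \cite{LMP2} takes their place. Throughout the paper, $q=2^d$ is the largest power of $2$ with $q\leq r+1$. Split the vertices as equally as possible into sets $V_u$, $u\in\mathbb{F}_2^d$. Give the edges between $V_u$ and $V_v$ the color $u+v$, and color the edges inside the sets arbitrarily. Any $s$ vectors span at most $2^s$ vectors, so
\begin{equation}\label{cube}
f(n,r,s)\leq 2^s\lceil n/q\rceil .
\end{equation}
If $r+1$ is a power of $2$ dividing $n$, this bound is $\frac{2^sn}{r+1}$. For two colors it is then sharp.

\begin{theorem}[\cite{LMP2}]\label{lmp}
For all $r\geq 3$ we have $f(n,r,2)\geq \frac{4n}{r+1}$.
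\end{theorem}

Liu, Morris, and Prince \cite{LMP2} conjectured that the hypercube coloring stays essentially optimal as long as $s\leq\frac12\log r$ (see also the discussion in \cite{ABCK}). Alon, Buci\'c, Christoph, and Krivelevich showed that it gives the right order of magnitude for small $s$, but not in the whole conjectured range.

\begin{theorem}[\cite{ABCK}]\label{abck}
Let $n$ be sufficiently large. If $s\leq(1-o(1))\log\log r$, then $f(n,r,s)=\Theta(2^s/r)\,n$. If $s\leq\sqrt r$, then $f(n,r,s)=O(s^2\log r/r)\,n$.
\end{theorem}

Further results can be found in \cite{LP} for $s=2$, and in \cite{MA} for the number of colors needed to connect all the vertices. What remains of the conjecture is the following question, which to our knowledge was open for every $s\geq 3$, even asymptotically.

\begin{question}\label{que}
Is $f(n,r,s)\geq\frac{2^sn}{r+1}$ when $r$ is large in terms of $s$? If so, how large can $s$ be in terms of $r$?
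\end{question}

We answer the first part exactly and the second part asymptotically.

\begin{theorem}\label{exact}
There is an absolute constant $L$ such that for all $s\geq 3$, $r\geq 2^{Ls2^s}$, and $n\geq 2$,
\[f(n,r,s)\geq\frac{2^sn}{r+1}.\]
Equality holds if and only if $r+1$ is a power of $2$ which divides $n$.
\end{theorem}

Thus the inequality in Question \ref{que} holds for $2\leq s\leq\log\log r-\log\log\log r-O(1)$. By Theorem \ref{abck}, it fails for large $n$ once $s\geq\log\log r+2\log\log\log r+O(1)$.

The proof gives a stronger bound when $r+1$ is not a power of $2$.

\begin{theorem}\label{plateau}
There is an absolute constant $L$ such that for all $s\geq 3$, $r\geq 2^{Ls2^s}$, and $n\geq 2$,
\[f(n,r,s)\geq\min\left\{\frac{2^sn}{q},\ (1+2^{-Ls})\frac{2^sn}{r}\right\}.\]
In particular, if $r\leq(1+2^{-Ls})q$ and $q$ divides $n$, then $f(n,r,s)=2^sn/q$.
\end{theorem}

So for fixed $s$, the hypercube coloring cannot be improved even with linearly many spare colors. On the other hand, taking away one of its colors makes $f$ jump by a factor bounded away from $1$.

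Our method comes from the work of DeBiasio, Krueger, and S\'ark\"ozy \cite{DKS} on bipartite graphs of large minimum degree, which builds on \cite{GYS}. Mubayi \cite{MU} and Liu, Morris, and Prince \cite{LMP1} found large double stars by averaging $\deg(x)+\deg(y)$ over the edges $xy$. In \cite{DKS} the defect in this average is used to show that, in a counterexample, each color is nearly regular and consists of main components of nearly equal order. An exact bound then follows by examining the edges at an exceptional vertex. We follow this plan, with two additional steps. Since our color classes need not be bipartite, we first have to remove the monochromatic triangles. Later, we turn the approximate structure into a partition of \emph{all} the vertices on which every color acts as a matching.

\subsection{Highly connected subgraphs}

The question of Bollob\'as was posed for $k$-connected subgraphs. Let $m(n,r,s,k)$ be the largest integer such that every $r$-coloring of $K_n$ has a $k$-connected subgraph of at least this order using at most $s$ colors.

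\begin{corollary}\label{kconn}
Fix $k\geq 1$, $s\geq 3$, and $r\geq 2^{Ls2^s}$, and let $n\to\infty$. Then $m(n,r,s,k)\geq\frac{2^sn}{r+1}-o(n)$. If $r\leq(1+2^{-Ls})q$, then $m(n,r,s,k)=\frac{2^sn}{q}+o(n)$.
\end{corollary}

\begin{proof}
By \eqref{cube} and the two theorems, it suffices to show the following: if $f(n_0,r,s)\geq\alpha n_0$ for all $n_0\geq2$, and $0<\zeta<\alpha$, then $m(n,r,s,k)>(\alpha-\zeta)n$ for large $n$. Fix $n_0>2r^s/\zeta^2$ and $\beta=1/(4r^sn_0^2)$, and consider an $r$-coloring of $K_n$.

For each set $S$ of $s$ colors, take the graph formed by these colors. As long as some component has a partition $X\cup Y$ with fewer than $\beta|X||Y|$ crossing edges, delete those edges. At most $\beta\binom n2$ edges are deleted. Call the final components \emph{$S$-pieces}. A piece $K$ with $|K|>2k/\beta$ is $k$-connected. Indeed, otherwise a smallest component $X$ left by a cutset of size less than $k$ sends fewer than $k|X|<\beta|X||K\setminus X|$ edges to $K\setminus X$. So we may suppose that all pieces have order at most $(\alpha-\zeta)n$.

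Choose $n_0$ vertices independently at random. With probability at least $1-n_0^2(r^s\beta+1/n)>1/2$, they are distinct and span no edge which was deleted for any $S$. By Chebyshev's inequality, the probability that some piece receives at least $\alpha n_0$ of them is at most $\sum_S\sum_K\frac{|K|/n}{\zeta^2n_0}<1/2$. Hence there is a copy of $K_{n_0}$ all of whose $s$-colored components have order less than $\alpha n_0$, a contradiction.
\end{proof}

Section \ref{sec:stab} gives the approximate structure of a coloring without large $s$-colored components, and Section \ref{sec:exact} makes this structure exact. Theorems \ref{exact} and \ref{plateau} are deduced in Section \ref{sec:final}.

\section{Stability}\label{sec:stab}

Let $\chi$ be an $r$-coloring of $K_n$ with vertex set $V$. The \emph{weight} of $X\subseteq V$ is $\mu(X)=r|X|/n$, so $\mu(V)=r$. We give each loop $xx$ an arbitrary color, which does not affect the components. Put $N_c(x)=\{y:\chi(xy)=c\}$ and $d_c(x)=\mu(N_c(x))$. For each $x$ the sets $N_c(x)$ partition $V$, and $N_c(x)\subseteq C_c(x)$.

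Vertices and colors appearing as subscripts of $\E$ or $\PP$ are chosen uniformly and independently. For every vertex $x$, set $Z$, and function $F$ we have
\begin{equation}\label{basic}
\E_c\,\mu(N_c(x)\cap Z)=\frac{\mu(Z)}{r}\quad\text{and}\quad
\E_y\,F(\chi(xy))=\E_c\,d_c(x)F(c).
\end{equation}

In this section $s\geq 3$, $0<\xi\leq 1/100$, and
\begin{equation}\label{par}
Q=2^s,\quad M=2Q,\quad \delta=\frac{\xi}{40s},\quad
\eps=\left(\frac{\delta^3}{400M}\right)^2,\quad r\geq\left(\frac{M^3}{\eps}\right)^{Q}.
\end{equation}
We assume throughout the section that
\begin{equation}\label{H}
\text{every $s$-colored component has weight at most }(1+\eps)Q.
\end{equation}
In particular, every component with at most $s$ colors has weight at most $M$.

\subsection{Most components}

Call a $j$-colored component \emph{oversized} if its weight exceeds $(1+\eps)2^j$. Our first lemma uses the idea from \cite{ABCK} of doubling many components simultaneously.

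\begin{lemma}\label{doubling}
For every list $S$ of $j$ colors, $1\leq j\leq s$, the oversized $S$-components cover at most $\eps n$ vertices.
\end{lemma}

\begin{proof}
Suppose that a list of length $i<s$ has $m\geq 2$ oversized components. Choose one edge between each two of them, and add to the list a color which appears on at least $\binom m2/r$ of these edges. A component of the new list contains at most $M/2$ of the $m$ components, and so at most $M^2/8$ of the chosen edges. If it contains one of these edges, then it is oversized. So the new list has at least $m^2/(M^2r)$ oversized components.

If the lemma fails for $S$, we start with $m\geq\eps r/M$. After $h\leq s-j$ steps we have at least $M^2r(\eps/M^3)^{2^h}\geq 2$ oversized components. For $h=s-j$ this contradicts \eqref{H}.
\end{proof}

The next lemma is our analogue of the stability lemma of \cite{DKS}.

\begin{lemma}\label{stability}
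We have $\E_{x,c}|d_c(x)-1|\leq\delta^3/2$ and $\PP_{x,c}\big(\mu(C_c(x))<1.95\big)\leq\delta^3/2$.
\end{lemma}

\begin{proof}
Let $\gamma=1/(1000M)$. Call $x$ and $y$ \emph{close} if $\PP_{a,b}(y\in C_{ab}(x))\geq\gamma$. Every vertex is close to itself, and the vertices close to $x$ have total weight at most $M/\gamma$.

Call a monochromatic component $C_c(x)$ \emph{bad} if it is oversized or if $\E_{a,b}\,\mu(C_{abc}(x))>8.05$. In the second case $C_{abc}(x)$ is oversized with probability at least $0.04/M$. So Lemma \ref{doubling} gives
\[\PP_{x,c}(C_c(x)\text{ is bad})\leq\eps+25M\eps\leq 26M\eps.\]
Let $G_0$ be the graph of pairs $xy$ such that $x$ and $y$ are not close and $C_{\chi(xy)}(x)$ is not bad. By \eqref{basic},
\[\PP_{x,y}(xy\notin G_0)\leq 26M^2\eps+\frac{M}{\gamma r}\leq 27M^2\eps.\]
Let $W$ be the set of vertices with at least $0.99n$ neighbors in $G_0$, so that $|V\setminus W|\leq 2700M^2\eps n$. Let $G$ consist of the edges of $G_0$ inside $W$. Then
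\[\rho:=\PP_{x,y}(xy\in G)\geq 1-\eta,\qquad\text{where }\eta=6000M^2\eps .\]

\begin{claim}\label{triangle}
If $A$ is a $c$-component with $\mu(A)>0.9$, then $G$ has no triangle of color $c$ in $A$.
\end{claim}

\begin{proof}
We first show that every $x\in W$ satisfies
\begin{equation}\label{24}
\E_{a,b}\,\mu(C_{ab}(x)\setminus A)\geq 2.4.
\end{equation}
By \eqref{basic}, $\E_a\,\mu(N_a(x)\setminus A)\geq 1-M/r$. Now fix $a$ and put $Z=A\cup N_a(x)$. Then $\E_b\,\mu(N_b(x)\setminus Z)\geq 1-2M/r$. Suppose that $G_0$ has an edge $xx'$ of color $a$. As $x$ and $x'$ are not close, $N_b(x)$ meets $N_b(x')$ with probability less than $\gamma$. Therefore
\[\E_b\,\mu\big(N_b(x')\setminus(Z\cup N_b(x))\big)\geq 1-2M/r-\gamma M\geq 0.99.\]
Such an edge $xx'$ exists for at least $0.99r/(2+2\eps)\geq 0.49r$ colors $a$, because $x\in W$ and no edge of $G_0$ lies in an oversized component of its color. The sets we have counted are disjoint subsets of $C_{ab}(x)\setminus A$, and $2.49\cdot 0.99>2.4$. This proves \eqref{24}.

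Now let $xyz$ be a triangle of $G$ of color $c$ in $A$. Any two of its vertices lie in the same $ab$-component with probability less than $\gamma$. Hence
\[\E_{a,b}\,\mu(C_{abc}(x))\geq\mu(A)+3\cdot 2.4-3\gamma M>8.05.\]
So $A$ is bad, contrary to $xy\in G$.
\end{proof}

Let $d'_c(x)$ be the weight of the set of neighbors of $x$ in $G$ in color $c$, so $\E_{x,c}\,d'_c(x)=\rho$. By Claim \ref{triangle}, every edge $xy\in G$ of color $c$ satisfies
\[d'_c(x)+d'_c(y)\leq\max\{1.8,\ \mu(C_c(x))\}\leq 2+2\eps.\]
Let $\theta$ be the probability that $xy\in G$ and $\mu(C_{\chi(xy)}(x))<1.95$. Summing over the edges of $G$ gives
\[2\,\E_{x,c}\,d'_c(x)^2\leq(2+2\eps)\rho-0.05\,\theta .\]
Since $\E_{x,c}(d'_c(x)-1)^2=\E_{x,c}\,d'_c(x)^2-2\rho+1$, we get
\[\E_{x,c}(d'_c(x)-1)^2+\frac{\theta}{40}\leq 1-\rho+\eps\leq 2\eta.\]
Thus $\E_{x,c}|d'_c(x)-1|\leq\sqrt{2\eta}$ and $\theta\leq 80\eta$. It follows that $\E_{x,c}|d_c(x)-1|\leq\eta+\sqrt{2\eta}$ and
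\[\PP_{x,c}\big(\mu(C_c(x))<1.95\big)\leq\theta+\E_{x,c}|d'_c(x)-1|\leq 80\eta+\sqrt{2\eta}.\]
As $\eta\leq 10^{-5}$, both bounds are at most $2\sqrt\eta\leq 200M\sqrt\eps=\delta^3/2$.
\end{proof}

\subsection{All components}

Lemma \ref{doubling} allows a few oversized components. We now obtain a bound for every component, at the price of not counting a small set of vertices.

Say that $\chi$ is \emph{$\xi$-balanced} if there is a set $U\subseteq V$ such that the following hold, where $\nu(X)=\mu(X\cap U)$ and $e_c(x)=\nu(N_c(x))$.
\begin{enumerate}
\item[(a)] $|U|\geq(1-\xi)n$ and $r\geq 1/\xi$.
\item[(b)] $\E_{x,c}|e_c(x)-1|\leq\xi$.
\item[(c)] $\PP_{x,c}\big(\nu(C_c(x))<1.9\big)\leq\xi$.
\item[(d)] For $j=1,2,3$, every $j$-colored component $K$ has $\nu(K)\leq 2^j+\xi$.
\end{enumerate}
Here components are still taken in the whole of $K_n$, and $x$ ranges over all of $V$.

\begin{lemma}\label{balanced}
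If \eqref{par} and \eqref{H} hold, then $\chi$ is $\xi$-balanced.
\end{lemma}

\begin{proof}
Call an ordered pair $(x,y)$ \emph{heavy} if $d_{\chi(xy)}(y)>1+\delta$. For $u>1+\delta$ we have $u\leq 2(u-1)/\delta$. So by \eqref{basic} and Lemma \ref{stability}, a random pair is heavy with probability at most $\delta^2$. Let $U$ be the set of vertices $x$ such that $(x,y)$ is heavy for at most $\delta n$ vertices $y$. Then $|V\setminus U|\leq\delta n$, which gives (a). Since $\E_c(d_c(x)-e_c(x))\leq\delta$, Lemma \ref{stability} gives (b). A component $A$ with $\mu(A)\geq 1.95$ and $\nu(A)<1.9$ has at least $|A|/39$ vertices outside $U$. So the probability in (c) is at most $\delta^3/2+39\delta\leq\xi$.

For (d), let $K$ be a $j$-colored component with $j<s$. Consider the pairs $(x,y)$ with $x\in K\cap U$ and $y\in U\setminus K$ which are not heavy, and give each of them weight $\mu(\{x\})\mu(\{y\})$. Their total weight is at least $\nu(K)(r-2\delta r-M)\geq(1-3\delta)r\nu(K)$. So for some color $c$, those of color $c$ have weight at least $(1-3\delta)\nu(K)$. Every $y$ in such a pair has $d_c(y)\leq 1+\delta$, so these vertices $y$ have total weight at least $(1-4\delta)\nu(K)$. Hence $K$ lies in a $(j+1)$-colored component $K'$ with $\nu(K')\geq 2(1-2\delta)\nu(K)$. Repeating this step and using \eqref{H}, we find for $j\leq 3$ that
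\[\nu(K)\leq\frac{(1+\eps)2^j}{(1-2\delta)^s}\leq(1+3s\delta)2^j\leq 2^j+\xi.\qedhere\]
\end{proof}

\section{Exact structure}\label{sec:exact}

The parameter $s$ plays no role in this section. A partition of $V$ into non-empty \emph{classes} $V_1,\dots,V_N$ is \emph{proper} if for every $i$ and every color $c$, at most one class other than $V_i$ is joined to $V_i$ by an edge of color $c$. Our main lemma is the following.

\begin{lemma}\label{main}
There is an absolute constant $0<\xi_0\leq 1/100$ such that for $\xi\leq\xi_0$, every $\xi$-balanced $r$-coloring has a proper partition into $N$ classes, where $(1-2\xi)r\leq N\leq q$.
\end{lemma}

We first record some facts about an arbitrary proper partition. Clearly $N\leq r+1$; put $t=r+1-N$. Call a pair $ij$ of distinct indices \emph{pure} if all edges between $V_i$ and $V_j$ have the same color. A pair which is not pure uses at least two colors, so each index lies in at most $t$ such pairs. Let $\sigma_c$ be the involution of $[N]$ which swaps the two indices of each pure pair of color $c$ and fixes all other indices. Say that $c$ is \emph{present} at $i$ if $\sigma_ci\neq i$. Then
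\begin{equation}\label{present}
\begin{gathered}
\text{at least $r-2t$ colors are present at each index $i$,}\\
\text{and the map $c\mapsto\sigma_ci$ is injective on these colors.}
\end{gathered}
\end{equation}

For the rest of the section, fix a $\xi$-balanced coloring with $\xi$ sufficiently small. Each $o(1)$ denotes a quantity bounded in absolute value by a function of $\xi$ alone which tends to $0$ with $\xi$. In particular, all estimates are uniform over vertices and indices, and $1/r=o(1)$. ``Almost all'' means all but an $o(1)$ fraction.

\subsection{The partition}

For $x,y\in V$ let
\[p(x,y)=\E_c\,\nu(N_c(x)\cap N_c(y))=\frac1r\,\nu(\{z:\chi(xz)=\chi(yz)\}).\]
For every $x$ we have $\E_c\,e_c(x)=\nu(V)/r=1-o(1)$, and $e_c(x)\leq 3$ for all $c$ by (d). Consequently
\begin{equation}\label{psum}
\sum_y\nu(\{y\})\,p(x,y)=\frac1r\sum_z\nu(\{z\})\,e_{\chi(xz)}(z)\leq 3.
\end{equation}
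If $k\leq 6$ and $\nu(Z)=o(r)$, then inclusion--exclusion gives
\begin{equation}\label{ie}
\E_b\,\nu\Big(\bigcup_{i=1}^kN_b(x_i)\setminus Z\Big)\geq k-\sum_{i<j}p(x_i,x_j)-o(1).
\end{equation}

A monochromatic component $A$ is a \emph{main component} if $\nu(A)\geq 1.9$. A color is \emph{good} if its main components miss at most $\sqrt\xi\,n$ vertices. By (c), almost all colors are good.

\begin{claim}\label{onemain}
Let $a$ be a good color and let $A$ be an $a$-component with $\nu(A)\geq 1/4$. There is a set $Z$ with $\nu(Z)=o(r)$ such that $\nu\big(\bigcup_{x\in A}N_b(x)\setminus Z\big)\leq 2+\xi$ for every color $b$.
\end{claim}

\begin{proof}
Let $Z$ be the union of $A$ and the $a$-components which are not main. Since $1/4+2\cdot 1.9>4+\xi$, property (d) shows that the $ab$-component containing $A$ contains at most one main $a$-component other than $A$. So the set in question lies within a single $a$-component, and we apply (d) again.
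\end{proof}

This lets us extend (b) to every vertex, including those outside $U$.

\begin{claim}\label{regular}
Every $x\in V$ satisfies $\E_b|e_b(x)-1|=o(1)$.
\end{claim}

\begin{proof}
Choose $z$ such that the color $a=\chi(xz)$ is good, $e_a(x)\geq 1/4$, $p(x,z)\leq\sqrt\xi$, and $\E_b|e_b(z)-1|\leq\sqrt\xi$. This is possible: the second condition excludes a set of $\nu$-weight at most $r/4$, and the others exclude $o(r)$, by the bound $e_c(x)\leq3$, \eqref{psum}, and (b) respectively. Apply Claim \ref{onemain} to $C_a(x)$, which contains $x$ and $z$. For every $b$ we get
\[e_b(x)+e_b(z)\leq 2+\xi+\nu(N_b(x)\cap N_b(z))+\nu(N_b(x)\cap Z)+\nu(N_b(z)\cap Z).\]
The last three terms have average $o(1)$, so $\E_b\max\{e_b(x)-1,0\}=o(1)$. As $\E_b\,e_b(x)=1-o(1)$, the claim follows.
\end{proof}

\begin{claim}\label{dichotomy}
For all $x,y\in V$, either $p(x,y)=o(1)$ or $p(x,y)=1-o(1)$.
\end{claim}

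\begin{proof}
Call $z$ \emph{suitable} if $a=\chi(xz)$ is good, $e_a(x)\geq 1/4$, and $p(x,z),p(y,z)\leq\sqrt\xi$. By Claim \ref{regular} and \eqref{psum}, the vertices which are not suitable have $\nu$-weight at most $\beta r$, where $\beta=o(1)$ depends only on $\xi$. If $p(x,y)>\beta$, then some suitable $z$ has $\chi(xz)=\chi(yz)=a$. Now $x,y,z\in C_a(x)$, so \eqref{ie} and Claim \ref{onemain} give $3-p(x,y)-o(1)\leq 2+\xi$.
\end{proof}

Write $x\equiv y$ if $p(x,y)\geq 1/2$. Since $p(x,z)\geq p(x,y)+p(y,z)-1$, Claim \ref{dichotomy} shows that this is an equivalence relation on $V$. Let $V_1,\dots,V_N$ be its classes. If $x\equiv y$, then $\E_b\,\nu(N_b(x)\setminus N_b(y))=o(1)$, so by Claim \ref{regular} the sets $N_b(x)$ and $N_b(y)$ meet for almost all $b$. Thus
\begin{equation}\label{together}
\text{if $x\equiv y$, then $y\in C_b(x)$ for almost all colors $b$.}
\end{equation}

\begin{claim}\label{classes}
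Every class has $\nu(V_i)\leq 1+o(1)$. If a $2$-colored component $K$ meets at least $k$ classes, where $k\leq 6$, then $\nu(K)\leq 8-k+o(1)$.
\end{claim}

\begin{proof}
Let $x\in V_i$. By \eqref{psum} we have $\nu(V_i)\leq 6$. Then (d) and \eqref{together} give
\[2+\xi\geq\E_b\,\nu(C_b(x))\geq\E_b\,\nu(N_b(x)\setminus V_i)+(1-o(1))\nu(V_i)=1+\nu(V_i)-o(1).\]
For the second statement, apply \eqref{ie} with $Z=K$ to $k$ vertices of $K$ from different classes. This yields a $3$-colored component of $\nu$-weight at least $\nu(K)+k-o(1)$, and we use (d).
\end{proof}

\begin{claim}\label{proper}
The partition $V_1,\dots,V_N$ is proper, and $N\geq(1-2\xi)r$.
\end{claim}

\begin{proof}
Suppose that $xy$ and $x'y'$ have color $c$, where $x,x'\in V_i$, $y\in V_j$, $y'\in V_k$, and $i,j,k$ are distinct. By \eqref{together} and Claims \ref{regular}--\ref{classes}, almost all colors $a$ have the following two properties: $x'\in C_a(x)$, and the set
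\[X=\big(N_a(x)\cup N_a(y)\cup N_a(y')\big)\setminus(V_i\cup V_j\cup V_k)\]
has $\nu(X)\geq 3-o(1)$. Fix such a color. By Claim \ref{classes}, $X$ meets at least three classes. So $C_{ac}(x)$ meets at least six classes and has $\nu$-weight at least $3-o(1)$, contradicting Claim \ref{classes}.

Hence the partition is proper. Claim \ref{classes} gives $N\geq(1-o(1))r$, so $t=o(r)$. The graph of pure pairs therefore has minimum degree at least $N/2$, and by Dirac's theorem it has a Hamiltonian cycle. Every pure pair satisfies $\nu(V_i)+\nu(V_j)\leq 2+\xi$ by (d). Summing along the cycle gives $2(1-\xi)r\leq(2+\xi)N$, so $N\geq(1-2\xi)r$.
\end{proof}

\subsection{The number of classes}

We already have $N\leq r+1$, which is enough for the inequality in Theorem \ref{exact}. To get $N\leq q$, we find a power of $2$ between $N$ and $r+1$. It will be the order of a group recovered from the maps $\sigma_c$, in the spirit of the self-correction argument of Blum, Luby, and Rubinfeld \cite{BLR}.

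Call an index $i$, and its class, \emph{large} if $\nu(V_i)\geq 0.9$. By Claim \ref{classes} and $N\leq r+1$, almost all indices are large. Claim \ref{classes} also shows that
\begin{equation}\label{five}
\text{no $2$-colored component contains four large classes and meets a fifth class.}
\end{equation}
Since $t=o(r)$, \eqref{present} shows that for each fixed $i$, a property holds for almost all indices if and only if it holds for $\sigma_ci$ for almost all $c$. We use this freely.

\begin{claim}\label{commute}
For every $i$, we have $\sigma_a\sigma_bi=\sigma_b\sigma_ai$ for almost all pairs $(a,b)$.
\end{claim}

\begin{proof}
For almost all pairs, $a$ and $b$ are distinct and present at $i$, $b$ is present at $\sigma_ai$, $a$ is present at $\sigma_bi$, and the indices $\sigma_ai$, $\sigma_bi$, $\sigma_b\sigma_ai$, $\sigma_a\sigma_bi$ are large. If the last two differ, then these four indices and $i$ are all distinct. Their classes lie in one $ab$-component, contrary to \eqref{five}.
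\end{proof}

\begin{claim}\label{group}
There are a finite vector space $\Gamma$ over $\mathbb{F}_2$ and an injection $\phi:[N]\to\Gamma$ with the following properties, where $\phi(i)+\phi(j)$ is called the \emph{direction} of the pair $ij$.
\begin{enumerate}
\item[(i)] Every non-zero $g\in\Gamma$ is the direction of at least $N/3$ pairs of large indices.
\item[(ii)] For every pair $ij$ and almost all $b$, the pair $\{\sigma_bi,\sigma_bj\}$ has the same direction as $ij$.
\end{enumerate}
\end{claim}

\begin{proof}
For permutations $\pi,\pi'$ of $[N]$, let $D(\pi,\pi')$ be the fraction of indices on which they differ. This metric is invariant under left and right multiplication. Write $\pi\approx\pi'$ for $D(\pi,\pi')=o(1)$. Put $\kappa(\pi)=\E_c\,D(\pi\sigma_c,\sigma_c\pi)$, and note that
\[\kappa(\pi\pi')\leq\kappa(\pi)+\kappa(\pi')\quad\text{and}\quad|\kappa(\pi)-\kappa(\pi')|\leq 2D(\pi,\pi').\]

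For $i,j\in[N]$, choose a permutation $\tau_{ij}$ which maps $\sigma_ci$ to $\sigma_cj$ whenever $c$ is present at both $i$ and $j$, taking $\tau_{ii}=\mathrm{id}$. This is possible by \eqref{present}. From the definition,
\begin{equation}\label{tau}
\tau_{jk}\tau_{ij}\approx\tau_{ik}\ \text{ for all }i,j,k,\qquad D(\tau_{ij},\mathrm{id})=1-o(1)\ \text{ for }i\neq j.
\end{equation}
Moreover, if $\pi\sigma_ci=\sigma_c\pi i$ for almost all $c$, then $\pi\approx\tau_{i,\pi i}$. Using Markov's inequality, and Claim \ref{commute} for the second statement, we deduce that
\begin{align}
&\text{if $\kappa(\pi)=o(1)$, then $\pi\approx\tau_{i,\pi i}$ for almost all $i$;}\label{central}\\
&\text{for every $i$ and almost all $a$, we have $\sigma_a\approx\tau_{i,\sigma_ai}$ and $\kappa(\sigma_a)=o(1)$.}\label{sigma}
\end{align}

Fix $i$ and $j$. By \eqref{sigma}, almost every $k$ can be written as $k=\sigma_ai=\sigma_bj$ with $\sigma_a\approx\tau_{ik}$, $\sigma_b\approx\tau_{jk}$, and $\kappa(\sigma_a),\kappa(\sigma_b)=o(1)$. Then $\tau_{ij}\approx\sigma_b\sigma_a$ by \eqref{tau}, and so $\kappa(\tau_{ij})=o(1)$. Knowing this, we can choose $k$ so that in addition $\tau_{ij}\sigma_a\approx\sigma_a\tau_{ij}$. It follows that
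\[\tau_{ij}^2\approx(\tau_{ij}\sigma_a)^2\approx\sigma_b^2=\mathrm{id}.\]

Let $\mathcal T$ be the set of all the $\tau_{ij}$. For $\tau,\tau'\in\mathcal T$ we have $\kappa(\tau\tau')=o(1)$, so by \eqref{central} there is $\tau''\in\mathcal T$ with $\tau\tau'\approx\tau''$. Since $\tau^2\approx\mathrm{id}$, we have $D(\tau,\tau')=D(\mathrm{id},\tau'')+o(1)$, which is either $o(1)$ or $1-o(1)$ by \eqref{tau}. Hence $D<1/2$ is an equivalence relation on $\mathcal T$, and $[\tau][\tau']=[\tau'']$ is a well-defined associative operation on the set $\Gamma$ of equivalence classes. It has identity $[\mathrm{id}]$, and every element is its own inverse. So $\Gamma$ is a vector space over $\mathbb{F}_2$, which we write additively.

Let $\phi(i)=[\tau_{1i}]$. By \eqref{tau}, $[\tau_{ij}]=\phi(i)+\phi(j)$ and $\phi$ is injective. If $g=[\tau]\neq 0$, then by \eqref{central}, for almost all $i$ the indices $i$ and $\tau i$ are large and form a pair of direction $g$. This proves (i). By \eqref{sigma}, for almost all $b$ we have $\tau_{i,\sigma_bi}\approx\sigma_b\approx\tau_{j,\sigma_bj}$. Thus $\phi(i)+\phi(\sigma_bi)=\phi(j)+\phi(\sigma_bj)$, which proves (ii).
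\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
By Claims \ref{proper} and \ref{group}, it remains to show that $|\Gamma|\leq r+1$. Let $P_c$ be the set of pairs $ij$ of large indices such that some edge between $V_i$ and $V_j$ has color $c$. Each $P_c$ is a matching.

Fix $ij\in P_c$. By Claim \ref{group}(ii), almost every $k$ equals $\sigma_bi$ for a color $b$ with the following properties: the index $\ell=\sigma_bj$ is large, $i,j,k,\ell$ are distinct, and $k\ell$ has the direction of $ij$. Suppose that such a $k$ lies in a pair $kk'\in P_c$. Then one $bc$-component contains the large classes $V_i,V_j,V_k,V_\ell$ and meets $V_{k'}$. As $k'\notin\{i,j,k\}$, \eqref{five} forces $k'=\ell$. So only $o(N)$ pairs of $P_c$ differ in direction from $ij$.

Call $c$ \emph{mixed} if $P_c$ contains two pairs with different directions. Applying the previous paragraph to both pairs shows that $|P_c|=o(N)\leq N/3$ for every mixed $c$. Let $h$ be the number of non-zero directions which occur in $P_c$ only for mixed colors $c$. By Claim \ref{group}(i), these directions account for at least $hN/3$ pairs, so there are at least $h$ mixed colors. Each of the other $|\Gamma|-1-h$ non-zero directions has its own color which is not mixed. Hence $r\geq|\Gamma|-1$.
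\end{proof}

\section{Large $s$-colored component}\label{sec:final}

\begin{proof}[Proof of Theorems \ref{exact} and \ref{plateau}]
Let $Q=2^s$ and $\xi=\xi_0/Q^2$, and define $M,\delta,\eps$ as in \eqref{par}. We can choose an absolute constant $L$ such that $\eps\geq 2^{-Ls}$ and $(M^3/\eps)^Q\leq 2^{Ls2^s}$ for all $s\geq 3$. Let $r\geq 2^{Ls2^s}$ and consider an $r$-coloring of $K_n$.

If \eqref{H} fails, then there is an $s$-colored component of order greater than $(1+\eps)Qn/r$. So suppose that \eqref{H} holds. By Lemmas \ref{balanced} and \ref{main}, there is a proper partition $V_1,\dots,V_N$ with $(1-2\xi)r\leq N\leq q$. In particular $t=r+1-N\leq 3\xi r$. We show that some $s$-colored component has order at least $Qn/N$, with strict inequality unless all classes have the same size.

For $T\subseteq[N]$ with $|T|\leq Q/2$, call a color $c$ \emph{admissible} if $\sigma_c(T)\cap T=\emptyset$. By \eqref{present}, the number of admissible colors is at least
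\[R:=r-Qt-\frac{Q^2}{4}>\left(1-\frac1Q\right)N,\]
where we used $Qt\leq 0.03r/Q$, $r\geq 8Q^3$, and $N\leq r+1$.

Let $V_1$ be a largest class and let $w=|V_1|$. The \emph{deficit} of an index $i$ is $w-|V_i|\geq 0$, and the deficits sum to $Nw-n$. Start with $T_0=\{1\}$. For $0\leq j<s$, choose a color $c$ uniformly at random among those admissible for $T_j$, and put $T_{j+1}=T_j\cup\sigma_c(T_j)$. Then $|T_s|=Q$. Since pure pairs span monochromatic complete bipartite graphs, the classes indexed by $T_s$ lie in one $s$-colored component.

Given $T_j$ and $i\in T_j$, the index $\sigma_ci$ is uniformly distributed on a set of at least $R$ indices. So its expected deficit is at most $(Nw-n)/R$. The index $1$ has deficit $0$, and therefore
\[\E\sum_{i\in T_s}|V_i|\geq Qw-\frac{Q-1}{R}(Nw-n)\geq Qw-\frac QN(Nw-n)=\frac{Qn}{N}.\]
The second inequality is strict unless $Nw=n$, as required.

Since $N\leq q\leq r+1$, this proves the lower bounds in both theorems, and \eqref{cube} gives the matching upper bounds. Finally, suppose that the largest $s$-colored component of some coloring has order exactly $Qn/(r+1)$. Then \eqref{H} holds, and the argument above forces $N=q=r+1$ and $Nw=n$. So $r+1$ is a power of $2$ dividing $n$.
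\end{proof}

Some restriction on $r/q$ is needed in the last statement of Theorem \ref{plateau}, at least for $s=3$. Color each pair of points of $\mathbb{F}_3^d$ by the parallel class of the line through them, and blow up the points. This uses $r=(3^d-1)/2$ colors and gives $f(n,r,3)\leq 27\lceil n/3^d\rceil$. For large $n$ this is less than $8n/q$ whenever $3^d>27q/8$, which happens for infinitely many $d$ because $\log 3$ is irrational. This leaves the following problem.

\begin{problem}
For fixed $s\geq 3$ and all large $r$, determine the asymptotic value of $f(n,r,s)/n$ as $n\to\infty$. In particular, can $2^{-Ls}$ in Theorem \ref{plateau} be replaced by a positive absolute constant?
\end{problem}

\end{document}
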